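\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\be}{\boldsymbol{e}}

\title{On the Rankin-Selberg problem: a short proof of the moment formulas
for the Riesz mean error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tanigawa, Zhai and Zhang obtained asymptotic formulas for the third, fourth
and fifth moments of the Riesz mean error term $\Delta_1(x;\varphi)$ in the
Rankin-Selberg problem. We deduce these formulas, with smaller error terms
than theirs, from the truncated Vorono\"{\i} formula by one mean square
estimate and one elementary count. We also give short proofs of their upper
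bound for all moments and of their conditional formula for higher moments.
\end{abstract}

\section{Introduction and main results}

Let $\varphi(z)=\sum_{n\geq 1}a(n)e^{2\pi inz}$, with $a(1)=1$, be a cuspidal
Hecke eigenform of weight $\kappa$ for $SL_2(\mathbb{Z})$. Its Rankin-Selberg
zeta function is
$$
Z(s)=\zeta(2s)\sum_{n=1}^\infty |a(n)|^2n^{1-\kappa-s}
=\sum_{n=1}^\infty c_nn^{-s}\qquad(\Re s>1).
$$
The coefficients $c_n$ are non-negative and multiplicative. By Deligne's
theorem \cite{D} we have $c_n\ll n^\varepsilon$, and $c_p\leq 4$ for primes
$p$. The function $Z(s)$ continues meromorphically to the plane and has a
simple pole at $s=1$, with residue $C$ say. The classical result of Rankin
\cite{R} and Selberg \cite{S} is
\begin{equation}\label{RS}
\sum_{n\leq x}c_n=Cx+O(x^{3/5}),
\end{equation}
and the exponent $3/5$ was first lowered by B. Huang \cite{H}.

The error term of the first Riesz mean is
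$$
\Delta_1(x;\varphi):=\sum_{n\leq x}(x-n)c_n-\frac C2x^2-Z(0)x.
$$
Ivi\'c, Matsumoto and Tanigawa \cite{IMT} found a Vorono\"{\i} formula for it,
evaluated its mean square, and showed that
\begin{equation}\label{pointwise}
\Delta_1(x;\varphi)\ll x^{6/5}.
\end{equation}
Ivi\'c \cite{I} bounded its fourth moment over $[1,T]$ by
$O(T^{11/2+\varepsilon})$. Tanigawa, Zhai and Zhang \cite{TZZ} then obtained
asymptotic formulas for the third, fourth and fifth moments. Their proof rests
on a large value estimate, derived from the Hal\'asz-Montgomery inequality and
an exponent pair, which is needed both for $\Delta_1(x;\varphi)$ and for a
partial sum of its Vorono\"{\i} series. It also requires a separate lemma on the
series in the main term, and a second expansion to detect cancellation in a
mixed moment. J. Huang, Tanigawa, Zhai and Zhang \cite{HTZZ} sharpened the error
terms. They kept these steps and added further counting results, among them the
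theorem of Robert and Sargos \cite{RoS}.

The purpose of this paper is to show that none of these steps is needed for the
formulas of \cite{TZZ}. We prove all three theorems stated in the introduction
of that paper, keeping their numbers. The main one is Theorem 3, and our proof
of it uses neither of the other two. We begin with the upper bound.

\begin{thm}
For fixed $A\geq 0$ and $T\geq 2$ we have
$$
\int_T^{2T}|\Delta_1(x;\varphi)|^Adx\ll
\begin{cases}
T^{1+9A/8}\log^4T, & 0\leq A\leq 16/3,\\
T^{(3+6A)/5}\log^4T, & A>16/3.
\end{cases}
$$
\end{thm}

\begin{rem}
In \cite{TZZ} the logarithmic factors are $\log^{39}T$ and $\log^5T$
respectively.
\end{rem}

The main terms of the asymptotic formulas involve the constants
\begin{align*}
s_{k;l}(c)&:=\sum_{\sqrt[4]{n_1}+\cdots+\sqrt[4]{n_l}
=\sqrt[4]{n_{l+1}}+\cdots+\sqrt[4]{n_k}}
\frac{c_{n_1}\cdots c_{n_k}}{(n_1\cdots n_k)^{7/8}}\qquad(1\leq l<k),\\
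B_k(c)&:=\sum_{l=1}^{k-1}\binom{k-1}{l}s_{k;l}(c)\cos\frac{\pi(k-2l)}{4}.
\end{align*}
The convergence of these series will be proved along the way. For $3\leq k<A$,
let $K(A)$ be the least even integer $\geq A$, and put
$$
b(k):=4^{k-2}+\frac{k-2}{8},\qquad
\sigma(k,A):=\frac{3(A-k)}{4(A-2)},\qquad
\delta_1(k,A):=\frac{\sigma(k,A)}{4b(K(A))}.
$$

\begin{thm}
Assume that for some $A_0>5$ we have
\begin{equation}\label{hyp}
\int_T^{2T}|\Delta_1(x;\varphi)|^{A_0}dx\ll T^{1+9A_0/8+\varepsilon}.
\end{equation}
If $k$ is an integer with $3\leq k<A_0$, then
\begin{equation}\label{main}
\int_1^T\Delta_1^k(x;\varphi)dx
=\frac{B_k(c)}{(8+9k)2^{3k-4}\pi^{2k}}T^{1+9k/8}
+O(T^{1+9k/8-\delta+\varepsilon})
\end{equation}
holds with $\delta=\delta_1(k,A_0)$.
\end{thm}

\begin{thm}
For $k=3,4,5$, the formula \eqref{main} holds unconditionally with
$$
\delta=\eta_k:=\frac{8-k}{8(4^{k-1}-1)}.
$$
\end{thm}

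Written out, Theorem 3 reads as follows.

\begin{cor}
For $T\geq 2$,
\begin{align*}
\int_1^T\Delta_1^3(x;\varphi)dx
&=\frac{B_3(c)}{1120\pi^{6}}T^{35/8}+O(T^{35/8-1/24+\varepsilon}),\\
\int_1^T\Delta_1^4(x;\varphi)dx
&=\frac{B_4(c)}{11264\pi^{8}}T^{11/2}+O(T^{11/2-1/126+\varepsilon}),\\
\int_1^T\Delta_1^5(x;\varphi)dx
&=\frac{B_5(c)}{108544\pi^{10}}T^{53/8}+O(T^{53/8-1/680+\varepsilon}).
\end{align*}
\end{cor}

\begin{rem}
The savings listed in \cite{TZZ} are $7/248$, $3/662$ and $3/5192$ (for $k=5$
the general formula given there yields the smaller value $3/10312$). Ours are
larger in each case. The savings in \cite{HTZZ} are $3/62$, $3/256$ and $1/680$.
We recover the last of these, but not the first two.
\end{rem}

\begin{rem}
In \cite{TZZ} and \cite{HTZZ} the Vorono\"{\i} series is cut so early that every
non-diagonal term in the $k$-th power of the partial sum oscillates. We cut it
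at $T^{1/3}$. The tail is then so small that its mean square and its maximum
dispose of it. In the $k$-th power of the partial sum, the only troublesome
terms are those in which the largest variable is determined, up to two choices,
by the others. For $k<8$ these form a convergent series, so one count handles
the diagonal and the nearly diagonal terms together.

The ingredients have precedents. Expanding powers of a truncated Vorono\"{\i}
series and bounding the frequencies from below by means of conjugates is the
method of Tsang \cite{T}, developed in \cite{Z,IS,TZZ}. Solving for the largest
variable appears in \cite[Lemma 2.4]{HTZZ}. The passage from a mean square
approximation and a higher moment bound to Theorem 2 follows Heath-Brown
\cite{HB} and Zhai \cite{Z}, as does the use there of Besicovitch's theorem. For
Theorem 1 we estimate the beginning of the series trivially and the rest in mean
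square, as Ivi\'c \cite[Section 3]{I} did for the error term of \eqref{RS}. We
let the cut depend on the height, as is usual in real interpolation.
\end{rem}

%=====================================================================
\section{Preliminary Lemmas}

Throughout, $T$ is large and $T\leq x\leq 2T$. The number $\varepsilon>0$ is
arbitrarily small and may change from line to line. Implied constants may depend
on $\varphi$, $\varepsilon$ and the orders of the moments. We write
$$
\|f\|_p:=\Big(\frac1T\int_T^{2T}|f(x)|^pdx\Big)^{1/p},\qquad
\|f\|_\infty:=\sup_{T\leq x\leq 2T}|f(x)|.
$$
For $y\geq 1$ put
\begin{align*}
F(x)&:=(2\pi)^2x^{-9/8}\Delta_1(x;\varphi),\\
P_y(x)&:=\sum_{n\leq y}\frac{c_n}{n^{7/8}}
\cos\Big(8\pi\sqrt[4]{nx}-\frac\pi4\Big),\qquad R_y:=F-P_y.
\end{align*}
By \eqref{RS} and partial summation, there is a constant $C_1\geq 1$ such that
\begin{equation}\label{trivial}
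\|P_y\|_\infty\leq\sum_{n\leq y}c_nn^{-7/8}\leq C_1y^{1/8}.
\end{equation}

\begin{lem}\label{voronoi}
We have $\|R_T\|_\infty\ll T^{-1/8+\varepsilon}$ and
$\|F\|_\infty\ll T^{3/40}$.
\end{lem}

\begin{proof}
The truncated Vorono\"{\i} formula (\cite[Lemma 2]{IMT} with $\rho=1$; see also
\cite[Lemma 3]{I}) states that for $1\ll N\ll x^2$,
$$
\Delta_1(x;\varphi)=(2\pi)^{-2}x^{9/8}P_N(x)
+O(x^{1+\varepsilon}+x^{3/2+\varepsilon}N^{-1/2}).
$$
The choice $N=T$ gives the first bound, and the second is \eqref{pointwise}.
(The choice $N=T^{3/5}$ and \eqref{trivial} give the second bound up to a
factor $T^\varepsilon$, which would suffice for Theorem 3.)
\end{proof}

\begin{lem}\label{meansquare}
For $1\leq y\leq T$ we have
\begin{equation}\label{ms1}
\|P_T-P_y\|_2^2\ll(y^{-3/4}+T^{-1/4})\sum_{n\leq T}\frac{c_n^2}{n}.
\end{equation}
In particular,
\begin{equation}\label{ms2}
\|R_y\|_2\ll T^\varepsilon y^{-3/8}\qquad(1\leq y\leq T^{1/3}).
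\end{equation}
\end{lem}

\begin{proof}
The mean value theorem of Montgomery and Vaughan \cite[Corollary 2]{MV} gives,
for finitely many distinct real $\lambda_n$, complex $u_n$ and any interval $J$,
$$
\int_J\Big|\sum_nu_ne^{i\lambda_nt}\Big|^2dt
\ll\sum_n|u_n|^2\Big(|J|+\max_{m\neq n}|\lambda_m-\lambda_n|^{-1}\Big).
$$
Substitute $x=t^4$, so that $dx\ll T^{3/4}dt$ and $|J|\leq T^{1/4}$. The
frequency $\lambda_n=8\pi\sqrt[4]{n}$ is at distance $\gg n^{-3/4}$ from all the
others. Hence
$$
\|P_T-P_y\|_2^2\ll\sum_{y<n\leq T}\frac{c_n^2}{n^{7/4}}(1+n^{3/4}T^{-1/4}),
$$
which gives \eqref{ms1}. As $R_y=P_T-P_y+R_T$ and $c_n\ll n^\varepsilon$, the
bound \eqref{ms2} follows from \eqref{ms1} and Lemma \ref{voronoi}.
\end{proof}

The last lemma is the usual Liouville inequality (cf.\ \cite[Lemma 2.3]{TZZ}).

\begin{lem}\label{liouville}
Let $n_1,\dots,n_k\leq N$ be positive integers, and put $D_k:=4^{k-2}-1/4$. If
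$\alpha=\pm\sqrt[4]{n_1}\pm\cdots\pm\sqrt[4]{n_k}\neq0$, then
$|\alpha|\gg N^{-D_k}$.
\end{lem}

\begin{proof}
List the $4^k$ sums $\xi_1+\cdots+\xi_k$ with $\xi_j\in\mathbb{C}$ and
$\xi_j^4=n_j$. They are algebraic integers, and every automorphism of
$\overline{\mathbb{Q}}$ permutes the list. So the product of the non-zero
members is a non-zero rational integer. Four of its factors are $\pm\alpha$ and
$\pm i\alpha$, and the others have modulus at most $kN^{1/4}$. Thus
$1\leq|\alpha|^4(kN^{1/4})^{4^k-4}$.
\end{proof}

%=====================================================================
\section{Proof of Theorem 1}

Put $s=1+1/\log T$. Since $c_p^2\leq4c_p$, we have
$$
\sum_{n\leq T}\frac{c_n^2}{n}
\ll\prod_p\Big(1+\frac{c_p^2}{p^s}+O(p^{-3/2})\Big)
\ll\prod_p\Big(1+\frac{c_p}{p^s}\Big)^4\leq Z(s)^4\ll\log^4T.
$$

By Lemma \ref{voronoi} we have $F=P_T+O(1)$, and $\|P_T\|_\infty\leq V_0$ for
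some $V_0\asymp T^{3/40}$. Given $V$ with $2C_1\leq V\leq V_0$, take
$y=(V/(2C_1))^8$. Then $1\leq y\leq T$, and $|P_y|\leq V/2$ by \eqref{trivial}.
So $|P_T|>V$ forces $|P_T-P_y|>V/2$. Chebyshev's inequality and \eqref{ms1} give
$$
\frac1T\operatorname{meas}\{x\in[T,2T]:|P_T(x)|>V\}
\ll(V^{-8}+T^{-1/4}V^{-2})\log^4T.
$$
Multiplying by $V^{13/3}$ and integrating over $2C_1\leq V\leq V_0$, we obtain
$$
\|F\|_{16/3}^{16/3}\ll1+\|P_T\|_{16/3}^{16/3}
\ll(1+T^{-1/4}V_0^{10/3})\log^4T\ll\log^4T.
$$
This is the case $A=16/3$ of the theorem. For smaller $A$ we use
$|F|^A\leq1+|F|^{16/3}$. For larger $A$, Lemma \ref{voronoi} gives
$|F|^A\ll T^{3A/40-2/5}|F|^{16/3}$, and
$1+9A/8+3A/40-2/5=(3+6A)/5$. \qed

%=====================================================================
\section{Proofs of Theorem 2 and Theorem 3}

For a real function $f$ on $[T,2T]$ put
$$
E_k(f):=T^{-1-9k/8}\int_T^{2T}x^{9k/8}\big(f(x)^k-2^{1-k}B_k(c)\big)dx.
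$$
We have $\Delta_1^k(x;\varphi)=(2\pi)^{-2k}x^{9k/8}F(x)^k$, and the coefficient
in \eqref{main} equals $(2\pi)^{-2k}2^{1-k}B_k(c)/(1+9k/8)$. By summation over
dyadic intervals, \eqref{main} therefore follows from
$E_k(F)\ll T^{-\delta+\varepsilon}$. To prove this bound we shall use
\begin{equation}\label{split}
E_k(F)\ll|E_k(P_y)|+\|F^k-P_y^k\|_1.
\end{equation}

%---------------------------------------------------------------------
\subsection{Evaluation of the integral $\int_T^{2T}x^{9k/8}P_y^k\,dx$}

Let $k\geq3$. The sums below run over pairs $(\bn,\be)$ with
$\bn\in\mathbb{N}^k$ and $\be\in\{\pm1\}^k$, and we write
$$
|\bn|:=\max_jn_j,\qquad w:=\prod_{j=1}^k\frac{c_{n_j}}{n_j^{7/8}},\qquad
\alpha:=\sum_{j=1}^ke_j\sqrt[4]{n_j}.
$$
Multiplying out the cosines gives
$$
P_y(x)^k=2^{-k}\sum_{|\bn|\leq y}
w\cos\Big(8\pi\alpha\sqrt[4]{x}-\frac\pi4(e_1+\cdots+e_k)\Big).
$$
Suppose that $\sum_{\alpha=0}w$ converges. Then the terms with $\alpha=0$,
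taken without the restriction $|\bn|\leq y$, add up to $2^{1-k}B_k(c)$. Indeed,
$\be$ and $-\be$ contribute equally, and there are $\binom{k-1}{l}$ vectors
$\be$ with $e_1=1$ and exactly $l$ entries $-1$. We estimate the integral of
each term with $\alpha\neq0$ either trivially or by one integration by parts,
and get
\begin{equation}\label{expansion}
E_k(P_y)\ll\sum_{\substack{\alpha=0\\ |\bn|>y}}w
+\sum_{\substack{\alpha\neq0\\ |\bn|\leq y}}
w\min\Big(1,\frac{1}{T^{1/4}|\alpha|}\Big).
\end{equation}

\begin{lem}\label{count}
Let $k\in\{3,4,5\}$ and $y=T^{1/3}$. Then $\sum_{\alpha=0}w$ converges, and
$E_k(P_y)\ll T^{-\eta_k+\varepsilon}$.
\end{lem}

\begin{proof}
By symmetry it is enough to consider a fixed $\be$ and the terms with
$n_1\geq n_2\geq\cdots\geq n_k$. Put
$$
u:=(e_2\sqrt[4]{n_2}+\cdots+e_k\sqrt[4]{n_k})^4.
$$
This number does not depend on $n_1$, and $0\leq u\leq(k-1)^4n_2$. Hence
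\begin{equation}\label{spacing}
|\alpha|\geq|\sqrt[4]{n_1}-\sqrt[4]{u}|\gg|n_1-u|\,n_1^{-3/4}.
\end{equation}

First consider the terms with $|n_1-u|\geq1$. They have $\alpha\neq0$, so they
occur only in the second sum of \eqref{expansion}. For fixed $n_2,\dots,n_k$,
the bound \eqref{spacing} gives
$$
\sum_{\substack{n_2\leq n_1\leq y\\ |n_1-u|\geq1}}
\frac{c_{n_1}}{n_1^{7/8}|\alpha|}
\ll\frac{y^\varepsilon}{n_2^{1/8}}
\sum_{\substack{n_1\leq y\\ |n_1-u|\geq1}}\frac1{|n_1-u|}
\ll\frac{T^\varepsilon}{n_2^{1/8}}.
$$
Summing over $n_3,\dots,n_k$ by \eqref{trivial}, we see that these terms
contribute
$$
\ll T^{-1/4+\varepsilon}y^{(k-2)/8}\sum_{n_2\leq y}\frac{c_{n_2}}{n_2}
\ll T^{-1/8+\varepsilon}.
$$

Now consider the terms with $|n_1-u|<1$, which include all those with
$\alpha=0$. For fixed $n_2,\dots,n_k$ there are at most two values of $n_1$, and
they satisfy $n_2\leq n_1\leq k^4n_2$. By \eqref{trivial}, the sum of $w$ over
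all such terms with $n_2=m$ is therefore
$$
\ll m^{-7/4+\varepsilon}m^{(k-2)/8}=m^{k/8-2+\varepsilon}.
$$
This is summable over $m$. So $\sum_{\alpha=0}w$ converges, and the first sum in
\eqref{expansion} is
$$
\ll\sum_{m>y/k^4}m^{k/8-2+\varepsilon}\ll y^{k/8-1+\varepsilon}
\ll T^{-1/8+\varepsilon}.
$$
If $\alpha\neq0$, then $|\alpha|\gg m^{-D_k}$ by Lemma \ref{liouville}. Define
$z$ by $z^{D_k}=T^{1/4}$. Since $D_k>1$, the remaining terms contribute
$$
\ll\sum_{m=1}^\infty m^{k/8-2+\varepsilon}\min\big(1,(m/z)^{D_k}\big)
\ll z^{k/8-1+\varepsilon}\ll T^{-\eta_k+\varepsilon}.
$$
As $\eta_k<1/8$, the lemma follows.
\end{proof}

%---------------------------------------------------------------------
\subsection{Proof of Theorem 2}

This subsection is not used for Theorem 3. Since $k$ may now be large, we
replace Lemma \ref{count} by the cruder bound
\begin{equation}\label{crude}
E_k(P_y)\ll y^{-1/2}+T^{-1/4}y^{b(k)},
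\end{equation}
valid for every $k\geq3$ and $y\geq1$. To prove it, write $n_j=q_jm_j^4$ with
$q_j$ free of fourth powers. By Besicovitch's theorem \cite{B}, the positive
fourth roots of distinct fourth-power-free positive integers are linearly
independent over $\mathbb{Q}$. So if $\alpha=0$, each value taken by
$q_1,\dots,q_k$ is taken at least twice, and
$$
w|\bn|^{1/2}\ll\prod_{j=1}^km_j^{-3/2+\varepsilon}
\prod_{q}q^{-5/4+\varepsilon},
$$
where $q$ runs over the distinct values. We sum over the $m_j$, over these
values, and over the finitely many patterns of equalities among the $q_j$. This
shows that $\sum_{\alpha=0}w|\bn|^{1/2}$ converges. Hence \eqref{expansion}
applies, and its first sum is $O(y^{-1/2})$. Its second sum is
$O(T^{-1/4}y^{D_k+k/8})$ by Lemma \ref{liouville} and \eqref{trivial}. Since
$D_k+k/8=b(k)$, we have proved \eqref{crude}.

Now let $3\leq k<A_0$, and put
$$
A:=\min(A_0,2k-2),\qquad K:=K(A),\qquad y:=T^{1/(4b(K))}.
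$$
Then $k<A\leq K$ and $y\leq T^{1/3}$. The bound \eqref{crude} gives
$E_k(P_y)\ll y^{-1/2}$. With the even integer $K$ in place of $k$, it gives
$\|P_y\|_A\leq\|P_y\|_K\ll1$. By \eqref{hyp}, the function $G:=|F|+|P_y|$
therefore satisfies $\|G\|_A\ll T^\varepsilon$.

Let $\theta:=2(A-k)/(A-2)$, so that $0<\theta\leq1$ and
$\theta/2+(k-\theta)/A=1$. Since $|R_y|\leq G$, we have
$$
|F^k-P_y^k|\leq k|R_y|G^{k-1}\leq k|R_y|^\theta G^{k-\theta}.
$$
H\"older's inequality and \eqref{ms2} give
$$
\|F^k-P_y^k\|_1\ll\|R_y\|_2^\theta\,\|G\|_A^{k-\theta}
\ll T^\varepsilon y^{-3\theta/8}=T^\varepsilon y^{-\sigma(k,A)}.
$$
As $\sigma(k,A)\leq3/8$, it follows from \eqref{split} that
$E_k(F)\ll T^{-\delta_1(k,A)+\varepsilon}$.

If $A=A_0$, this is the required bound. Otherwise $A=K=2k-2<A_0$. Then
$\sigma(k,A_0)<3/4=2\sigma(k,A)$ and $b(K(A_0))\geq b(K+2)\geq2b(K)$. Thus
$\delta_1(k,A)\geq\delta_1(k,A_0)$, and the theorem holds in this case too. \qed

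%---------------------------------------------------------------------
\subsection{Proof of Theorem 3}

Let $k\in\{3,4,5\}$ and $y=T^{1/3}$. Lemma \ref{count} for the fourth power
gives $\|P_y\|_4\ll1$. From \eqref{trivial}, \eqref{ms2} and Lemma
\ref{voronoi} we have
$$
\|P_y\|_\infty\ll T^{1/24},\qquad\|R_y\|_2\ll T^{-1/8+\varepsilon},\qquad
\|R_y\|_\infty\leq\|F\|_\infty+\|P_y\|_\infty\ll T^{3/40}.
$$
Since $F^k-P_y^k\ll|R_y||P_y|^{k-1}+|R_y|^k$, Cauchy's inequality yields
\begin{align*}
\|F^k-P_y^k\|_1
&\ll\|R_y\|_2\,\|P_y\|_4^2\,\|P_y\|_\infty^{k-3}
+\|R_y\|_2^2\,\|R_y\|_\infty^{k-2}\\
&\ll T^{-1/8+1/12+\varepsilon}+T^{-1/4+3(k-2)/40+\varepsilon}\\
&=T^{-1/24+\varepsilon}+T^{-(16-3k)/40+\varepsilon}.
\end{align*}
For $k=3,4,5$, both $1/24$ and $(16-3k)/40$ are at least $\eta_k$. So
\eqref{split} and Lemma \ref{count} give $E_k(F)\ll T^{-\eta_k+\varepsilon}$,
which proves the theorem. \qed

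%=====================================================================
\end{document}
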